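# An elementary proof of rigidity for Serrin's problem in epigraphs bounded from below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beuvin and Farina proved that Serrin's overdetermined problem with an Allen–Cahn type nonlinearity, posed in an epigraph bounded from below, is solvable only in a half-space. Their proof uses minimal cones and a Savin-type flatness theorem. We give a short proof by maximum principles, valid in every dimension, and remove their compactness hypothesis on the graph. The same tools recover their theorems for general nonlinearities in dimensions two and three.

## 1. Introduction

Throughout, $N\ge2$, the function $g\in C^1(\mathbb R^{N-1})$ is bounded from below, and $\Omega=\{(x',x_N):x_N>g(x')\}$. We normalize $\inf g=0$. The function $f$ is locally Lipschitz on $[0,\infty)$, and $u\in C^1(\overline\Omega)\cap C^2(\Omega)$ is a possibly unbounded solution of

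$$
-\Delta u=f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=c\ \text{ on }\partial\Omega,
$$

where $c$ is a constant. We write $u_N=\partial u/\partial x_N$. If $f(0)\ge0$, then $c>0$, by Hopf's lemma at a boundary point nearest to some interior point.

**Theorem 1.** *Suppose that, for some $c_0>0$ and $p>1$,*

$$
f>0\ \text{on }(0,1),\qquad \liminf_{t\downarrow0}\frac{f(t)}t>0,\qquad f(t)\le-c_0(t-1)^p\ \text{ for }t>1. \tag{1}
$$

*Then $\Omega=\{x_N>0\}$, and $u$ is a strictly increasing function of $x_N$ alone.*

### Previous results

Berestycki, Caffarelli and Nirenberg [BCN] proved rigidity for asymptotically flat Lipschitz epigraphs. Farina and Valdinoci [FV] treated Lipschitz epigraphs for $N\le3$. Wang and Wei [WW] treated Lipschitz and coercive epigraphs in all dimensions, and monotone solutions for $N\le8$.

For epigraphs bounded from below, the best result I know is that of Beuvin and Farina [BF, Theorem 2.4]. It is Theorem 1 under stronger hypotheses:

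- $f\in C^1$ satisfies their conditions W1–W4, of which W2 and W4 already imply (1).
- Every sequence of translates of $g$ that is bounded at one point has a locally uniformly convergent subsequence.

Their proof takes $u_N>0$ from Beuvin, Farina and Sciunzi [BFS]. It then blows $u$ down to a set of least perimeter and identifies this set using the theory of minimal cones. Finally it applies the Savin-type theorem of [WW], which rests on varifold convergence and excess decay. The later extension by Ferla [Fe], and Lee's half-space theorem for entire Allen–Cahn solutions [L], also conclude by a blow-down and a Savin-type theorem.

### What is new

Our proof uses none of this machinery. Its model is Korevaar's gradient estimate for minimal graphs [K], as used by Colombo, Magliaro, Mari and Rigoli [CMMR] to show that positive minimal graphs are constant. There one applies a maximum principle to a combination of the height and the vertical component of the normal.

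Here that component is $\Theta=u_N/|\nabla u|$, but the height $x_N$ has the wrong boundary behaviour. The new ingredient is the **corrected height**

$$
h=x_N-v\,\Theta,
$$

where $v$ is obtained from $u$ by inverting the one-dimensional profile. For a planar solution, $h(x)$ is the height of the boundary point nearest to $x$. In general, $h$ satisfies a Neumann condition and a suitable differential inequality, and one application of a maximum principle gives $\Theta\equiv1$.

We also give a short direct proof of monotonicity (Proposition 3). It needs no uniform regularity of $g$ and no sign condition on $f(0)$, so it replaces both the appeal to [BFS] and [BF, Theorem 4.2].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 recovers the low-dimensional rigidity theorems of [BF]. We neither use nor reprove the ancillary result [BF, Theorem 2.1], which allows epigraphs that are not bounded from below.

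### Tools

Besides textbook linear elliptic theory [GT], the proof of Theorem 1 uses one local regularity fact: *if $c>0$, then $u\in C^2(\overline\Omega)$*, with no uniform bounds asserted. For $g\in C^{2,\alpha}_{\rm loc}$ this is Schauder theory. For $g\in C^1$ it is the local form of [V, Theorem 1], which [BF] uses in the same way. Also $u\in W^{3,2}_{\rm loc}(\Omega)$, because $f(u)$ is locally Lipschitz. Identities involving third derivatives of $u$ are understood almost everywhere.

## 2. Monotonicity

On the annulus $r\le|y-x|\le2r$, the function $b_{x,r}(y)=(r/|y-x|)^N$ satisfies

$$
\Delta b_{x,r}\ge\frac\beta{r^2},\qquad \frac\beta r\le|\nabla b_{x,r}|\le\frac Nr,\qquad \beta:=N2^{-N-1}.
$$

We use it to prove a Lipschitz bound and a nondegeneracy bound, of the kind familiar from free boundary theory [AlC].

**Lemma 2.** *If $|f(u)|\le L(1+u)$ in $\Omega$, then $|\nabla u|\le C(1+u)$ in $\Omega$.*

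*Proof.* Fix $x\in\Omega$. Put $2r=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$ and $m=\inf_{B_r(x)}u$. Since $|\Delta(u+r^2)|\le Lr^{-2}(u+r^2)$, Harnack's inequality and the interior gradient estimate give

$$
|\nabla u(x)|\le C(m+r^2)/r.
$$

It therefore suffices to show that $m\le Cr$ when $r$ is small.

Let $\mu=\min\{m,1\}$ and $\psi=\mu(b_{x,r}-2^{-N})$. Then $\psi\le u$ on the boundary of the annulus, and $\Delta u\le2L$ wherever $u<\psi$. So either $\mu\beta\le2Lr^2$, or the maximum principle gives $\psi\le u$ in the annulus. In the second case, comparing slopes where the outer sphere touches $\partial\Omega$ gives $\mu\beta/r\le c$. In both cases $\mu\le Cr$, and for small $r$ this forces $m=\mu$. ∎

**Proposition 3.** *If $c>0$ and $\nabla u$ is bounded on $\Omega\cap\{x_N<T\}$ for every $T$, then $u_N>0$ in $\Omega$.*

*Proof.* We combine moving planes [BN] with limits of translates, as in [BCN, BFS]. Extend $u$ by zero. It is then bounded and Lipschitz on each half-space $\{x_N<T\}$. Write $u^t(x)=u(x',2t-x_N)$ and let

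$$
\lambda=\sup\{\tau\ge0:\ u\le u^t\text{ in }\{x_N<t\}\text{ for all }t\le\tau\}.
$$

If $\lambda=\infty$, then $u_N\ge0$, and the strong maximum principle gives $u_N>0$.

Suppose that $\lambda<\infty$. In $\{x_N\le\lambda\}$ we then have $u\le u^\lambda$, and $u$ is nondecreasing in $x_N$. Let $L$ bound the Lipschitz constant of $u$ on $\{x_N\le2\lambda+2\}$, as well as $|f|$ and the Lipschitz constant of $f$ on the corresponding range of $u$.

*Step 1: nondegeneracy.* With $r_0=c\beta/(2NL)$, we claim that

$$
\sup_{B_{2r}(x)}u\ge\frac{cr}{4N}\qquad\text{if }x\in\Omega,\ \ r<r_0,\ \ x_N+2r<\lambda. \tag{2}
$$

Slide a ball of radius $r$ up the vertical line through $x$, starting below $\{x_N=0\}$, until it first touches $\partial\Omega$. Its centre $y$ is then below $x$. The function $\psi=\frac{cr}{2N}(1-b_{y,r})$ satisfies $-\Delta\psi\ge L$ in $\Omega\cap B_{2r}(y)$.

If (2) failed, monotonicity would give $u\le cr/(4N)$ on $B_{2r}(y)$. Hence $u\le\psi$ on the boundary of $\Omega\cap B_{2r}(y)$, and therefore inside. Both functions vanish at the touching point, so there $c\le|\nabla\psi|=c/2$. This is impossible.

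*Step 2: a limit of translates touches its reflection.* There are $\lambda_k\downarrow\lambda$, with $\lambda_k\le\lambda+1$, such that the continuous functions

$$
z_k=(u-u^{\lambda_k})^+\,\mathbf 1_{\{x_N<\lambda_k\}}
$$

have $M_k:=\sup z_k>0$. Choose $x^k\in\Omega$ with $z_k(x^k)>(1-1/k)M_k$.

Where $z_k>0$, both the point and its reflection lie in $\Omega$, so $\Delta z_k\ge-LM_k$. At zeros of $z_k$, the sub-mean value inequality for $z_k$ is trivial. Thus $z_k+LM_k|x-x^k|^2$ is subharmonic in $\mathbb R^N$. Its mean value inequality at $x^k$ gives

$$
|\{z_k=0\}\cap B_\rho(x^k)|\le(1/k+L\rho^2)\,|B_\rho|\qquad\text{for all }\rho>0. \tag{3}
$$

Translate horizontally so that $x^k$ lies on the vertical axis. Along a subsequence, $x^k\to\bar x$, and the translates of $u$ converge locally uniformly to some $U\ge0$. In $\{x_N\le\lambda\}$ we have $U\le U^\lambda$. The limit solves $-\Delta U=f(U)$ in $\{U>0\}$. It also inherits (2) at $\bar x$ and at points of $\overline{\{U>0\}}$, with the same restrictions on $r$.

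At each point of

$$
G=\{x_N>\lambda\}\cup\{x_N<\lambda,\ U<U^\lambda\},
$$

the translated $z_k$ vanish for large $k$. By (3) and Fatou's lemma, $G$ has density zero at $\bar x$. In particular $\bar x_N<\lambda$.

By (2) and the Lipschitz bound, every small ball $B_{3r}(\bar x)$ contains a ball of radius comparable to $r$ on which $U>0$. These balls cannot all lie in $G$. So there is a point $y$ with

$$
y_N<\lambda,\qquad U(y)=U^\lambda(y)>0.
$$

*Step 3: contradiction.* Let $\xi$ be the highest zero of $U$ directly below $y$. In $\{U>0,\ x_N<\lambda\}$, the functions $U\le U^\lambda$ both solve the equation. By the strong maximum principle they agree on the segment from $y$ to $\xi$. Hence $U(\xi^*)=0$, where $\xi^*$ is the reflection of $\xi$.

For large $k$, the translated epigraphs contain a fixed ball about $y$, and therefore the vertical half-cylinder above it. This half-cylinder contains $\xi^*$, so $U$ is $C^1$ near $\xi^*$ by interior estimates. Since $U\ge0$, we get $\nabla U(\xi^*)=0$. Thus $U(x)\le U^\lambda(x)=o(|x-\xi|)$ as $x\to\xi$, which contradicts (2) at $\xi$. ∎

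## 3. The angle function and a maximum principle

Assume that $c>0$ and $u_N>0$. On $\overline\Omega$ define

$$
s=|\nabla u|>0,\qquad \nu=\frac{\nabla u}s,\qquad \Theta=\nu\cdot e_N\in[0,1],\qquad \partial_\nu=\nu\cdot\nabla,
$$

and

$$
\mathcal Lw=s^{-2}\operatorname{div}(s^2\nabla w)=\Delta w+2\,\frac{\nabla s}s\cdot\nabla w.
$$

On $\partial\Omega$, the field $\nu$ is the inner unit normal. In computations we abbreviate $f(u)$ to $f$.

We have $\nabla s=D^2u\,\nu=\partial_\nu(s\nu)$ and $-f=\operatorname{div}(s\nu)=\partial_\nu s+s\operatorname{div}\nu$. Therefore

$$
\frac{\nabla s}s=\partial_\nu\nu-\Big(\frac fs+\operatorname{div}\nu\Big)\nu,\qquad\text{with }\ \partial_\nu\nu\perp\nu. \tag{4}
$$

Since $s$ is constant on $\partial\Omega$, the tangential part $\partial_\nu\nu$ vanishes there.

Next, $s\mathcal L\nu+(\Delta s)\nu=\Delta(s\nu)=-\nabla(f(u))$ is parallel to $\nu$, and hence so is $\mathcal L\nu$. As $|\nu|=1$, this means $\mathcal L\nu=-|\nabla\nu|^2\nu$. Taking vertical components, we obtain

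$$
\mathcal L\Theta=-|\nabla\nu|^2\,\Theta\ \text{ in }\Omega,\qquad \partial_\nu\Theta=0\ \text{ on }\partial\Omega. \tag{5}
$$

This is a pointwise form of the geometric Poincaré inequality of [FV].

The next lemma is a simple case of the weak maximum principle at infinity (see [PRS]).

**Lemma 4.** *Let $\sigma\in C(\overline\Omega)$ be positive and bounded. Let $z\in C^1(\overline\Omega)$ be bounded above, with $\operatorname{div}(\sigma\nabla z)\in C(\overline\Omega)$. Suppose that, for some $\delta,C>0$,*

$$
\sigma^{-1}\operatorname{div}(\sigma\nabla z)\ge\delta-C|\nabla z|^2\ \text{ in }\{z>0\},\qquad \partial_\nu z=0\ \text{ on }\partial\Omega\cap\{z>0\}.
$$

*Then $z\le0$.*

*Proof.* Take $m\ge\max\{2,(C+1)\sup z\}$, so that $mz_+^{m-1}\ge(C+1)z_+^m$. Multiply by $\sigma z_+^m\eta^2$, where $\eta$ is Lipschitz with compact support in $\mathbb R^N$, and integrate by parts:

$$
\delta\int_\Omega\sigma z_+^m\eta^2\le\int_\Omega\sigma z_+^m\big(-\eta^2|\nabla z|^2-2\eta\nabla z\cdot\nabla\eta\big)\le\int_\Omega\sigma z_+^m|\nabla\eta|^2 .
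$$

Since $\sigma z_+^m$ is bounded, the inequality between the outer terms extends by approximation to $\eta=e^{-\varepsilon|x|}$. Choosing $\varepsilon^2<\delta$ gives $z_+=0$. ∎

## 4. Proof of Theorem 1

Note that $f(0)\ge0$, so $c>0$, and that $f(1)=0$. Put $W(t)=\int_t^1f$. Steps 1–3 give short proofs of known facts: the Keller–Osserman bound, the limit at infinity [BCN], the value of $c$ [WW], and Modica's inequality [M, WW]. Steps 4 and 5 are the new argument.

**Step 1: bounds and behaviour far from the boundary.** Fix $x_0\in\Omega$ and let $\alpha=2/(p-1)$. For a large constant $A$ independent of $R$, the function

$$
\psi=1+AR^\alpha(R^2-|x-x_0|^2)^{-\alpha}
$$

satisfies $\Delta\psi\le c_0(\psi-1)^p$ in $B_R(x_0)$ and blows up on its boundary. By (1), $u-\psi$ cannot have a positive maximum in $\overline\Omega\cap B_R(x_0)$. Hence $u(x_0)\le1+AR^{-\alpha}$ for all $R$.

Thus $u\le1$, and $u<1$ by the strong maximum principle. In particular $f(u)\ge0$ and $W(u)>0$. Lemma 2 and Proposition 3 now show that $s$ is bounded and $u_N>0$.

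Given $m\in(0,1)$, choose $R$ so large that the first Dirichlet eigenvalue $\Lambda$ of $B_R$ satisfies $f(t)>\Lambda t$ on $(0,m]$. Suppose that $\overline{B_R(x)}\subset\Omega$, and let $\phi$ be the first eigenfunction of this ball, with $\phi(x)=\max\phi=1$. At a minimum point $y$ of $u/\phi$ we have $f(u(y))=-\Delta u(y)\le\Lambda u(y)$, so $u(y)>m$. Therefore $u(x)\ge u(y)/\phi(y)>m$.

So $u\to1$ as $\operatorname{dist}(x,\partial\Omega)\to\infty$. By the interior gradient estimate, also $\nabla u\to0$.

**Step 2: $c^2=2W(0)$.** We use the Rellich vector field

$$
Y=u_N\nabla u-\big(\tfrac12s^2+W(u)\big)e_N,\qquad \operatorname{div}Y=0. \tag{6}
$$

Apply the divergence theorem in $\Omega\cap\{|x'|<R,\ x_N<T\}$, with $T$ large.

- On $\partial\Omega$ we have $Y\cdot\nu=(\frac12c^2-W(0))\Theta$ and $\Theta\,dS=dx'$. So the inward flux through the bottom is $(\frac12c^2-W(0))\,|\{|x'|<R\}|$.
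- The flux through the top tends to $0$ as $T\to\infty$, by Step 1.
- The lateral flux is $O(R^{N-2})$ uniformly in $T$, because $s$ is bounded, $u_N>0$ and $\int u_N\,dx_N\le1$.

Let $T\to\infty$, divide by $R^{N-1}$, and let $R\to\infty$.

**Step 3: $s^2\le2W(u)$.** The function $P=\frac12s^2-W(u)$ is bounded and vanishes on $\partial\Omega$. Writing $u_{\nu\nu}=D^2u(\nu,\nu)$, we have $\partial_\nu P=s(u_{\nu\nu}+f)$ and

$$
\Delta P=|D^2u|^2-f^2\ge u_{\nu\nu}^2-f^2\ge-2f\,(u_{\nu\nu}+f)=-\frac{2f}s\,\partial_\nu P.
$$

For $\varepsilon>0$, let $z=P+\varepsilon u^2-2\varepsilon$. It is negative on $\partial\Omega$. On $\{z>0\}$ we have $s^2>2\varepsilon$, so $f/s$ is bounded there and

$$
\Delta z+\frac{2f}s\,\partial_\nu z\ge\varepsilon(2s^2+2uf)\ge4\varepsilon^2 .
$$

Thus $\Delta z\ge2\varepsilon^2-C_\varepsilon|\nabla z|^2$ on $\{z>0\}$. Lemma 4 with $\sigma=1$ gives $z\le0$. Now let $\varepsilon\to0$.

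**Step 4: the corrected height.** Define

$$
v=\int_0^u\frac{dt}{\sqrt{2W(t)}},\qquad q=\frac s{\sqrt{2W(u)}},\qquad h=x_N-v\Theta .
$$

Then $\nabla v=q\nu$. By Steps 2 and 3, we have $0<q\le1$, with $q=1$ and $v=0$ on $\partial\Omega$. Integration along vertical lines gives $0\le v\le x_N-g(x')\le x_N$. Consequently

$$
h\ge(1-\Theta)v\ge0,\qquad \nabla h=e_N-q\Theta\nu-v\nabla\Theta,\qquad \partial_\nu h=0\ \text{ on }\partial\Omega. \tag{7}
$$

The chain rule gives $\Delta v=\frac fs(q^3-q)$. Hence, by (4),

$$
\mathcal Lx_N=2\partial_\nu\Theta-2\Theta\Big(\frac fs+\operatorname{div}\nu\Big),\qquad \mathcal Lv=\frac fs(q^3-3q)-2q\operatorname{div}\nu .
$$

By (5), $\mathcal L(v\Theta)=\Theta\mathcal Lv+2q\,\partial_\nu\Theta-v\Theta|\nabla\nu|^2$. Since $q^3-3q+2=(1-q)^2(2+q)$, subtraction gives the key identity

$$
\mathcal Lh=v\Theta|\nabla\nu|^2+2(1-q)\big(\partial_\nu\Theta-\Theta\operatorname{div}\nu\big)-\frac fs\,\Theta\,(1-q)^2(2+q).
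$$

As $f\ge0$, $0\le1-q\le1$ and $|\operatorname{div}\nu|\le\sqrt N|\nabla\nu|$, it follows that

$$
\mathcal Lh\le v\Theta|\nabla\nu|^2+2|\nabla\Theta|+2\sqrt N\,\Theta|\nabla\nu|. \tag{8}
$$

**Step 5: $\Theta\equiv1$.** Fix $\theta\in(0,1)$ and set

$$
K=1+\frac{2(N+2)}{(1-\theta)^2},\qquad \gamma(t)=\int_0^te^{-K\tau}\,d\tau .
$$

For $\kappa>0$, consider

$$
z=\gamma(\theta)-\gamma(\Theta)-\kappa h,\qquad a=\gamma'(\Theta)-\kappa v .
$$

The function $z\in C^1(\overline\Omega)$ is bounded above, and $\partial_\nu z=0$ on $\partial\Omega$. The formulas above show that $\mathcal Lz\in C(\overline\Omega)$.

We now work on $\{z>0\}$, where necessarily $\Theta<\theta$. By (7) and the concavity of $\gamma$,

$$
\kappa(1-\Theta)v\le\kappa h<\gamma(\theta)-\gamma(\Theta)\le\gamma'(\Theta)(\theta-\Theta)\le\theta\,\gamma'(\Theta)(1-\Theta).
$$

So $\kappa v\le\theta\gamma'(\Theta)$, and therefore

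$$
(1-\theta)e^{-K}\le a\le\gamma'(\Theta)\le1. \tag{9}
$$

From (5), (8) and $-\gamma''(\Theta)=K\gamma'(\Theta)\ge Ka$, we get

$$
\mathcal Lz\ge a\Theta|\nabla\nu|^2+Ka|\nabla\Theta|^2-2\kappa|\nabla\Theta|-2\kappa\sqrt N\,\Theta|\nabla\nu| .
$$

Multiply by $a$ and complete the two squares, using $0\le\Theta\le1$:

$$
a\,\mathcal Lz\ge(K-1)\,a^2|\nabla\Theta|^2-(N+1)\kappa^2 .
$$

By (7), $\nabla z=-a\nabla\Theta-\kappa(e_N-q\Theta\nu)$. Since $|e_N-q\Theta\nu|\ge1-\theta$, this implies

$$
a^2|\nabla\Theta|^2\ge\tfrac12(1-\theta)^2\kappa^2-|\nabla z|^2 .
$$

Our choice of $K$ now gives $a\,\mathcal Lz\ge\kappa^2-K|\nabla z|^2$. In view of (9),

$$
\mathcal Lz\ge\kappa^2-C|\nabla z|^2\qquad\text{on }\{z>0\}.
$$

Lemma 4 with $\sigma=s^2$ yields $z\le0$, that is, $\gamma(\Theta)+\kappa h\ge\gamma(\theta)$ throughout $\Omega$. Letting $\kappa\to0$ gives $\Theta\ge\theta$, and letting $\theta\to1$ gives $\Theta\equiv1$.

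Thus $\nu\equiv e_N$ on $\overline\Omega$. So $g$ is constant, and $u$ depends only on $x_N$, with $u_N>0$. ∎

## 5. General nonlinearities in dimensions two and three

The following statement contains Theorems 3.3, 3.4, 3.5, 4.5 and 4.6 of [BF]. It follows from Proposition 3, identity (5), and the standard energy estimates also used in [BF], which we include for completeness.

**Theorem 5.** *Let $g$ also be globally Lipschitz, and let $c>0$ (which is automatic if $f(0)\ge0$). The conclusion of Theorem 1 holds in each of the following cases.*

- **(a)** *$N=2$ and $\nabla u$ is bounded.*
- **(b)** *$N\le3$, $f$ is globally Lipschitz and bounded below, and $u=o(\log|x|)$. If $N=3$, also $f\ge0$.*
- **(c)** *$N\le3$, $f\le0$ on $[t_0,\infty)$ for some $t_0\ge0$, and $u=O(|x|^\alpha)$ for some $\alpha<1$. If $N=3$, also $f\ge0$ on $[0,t_0]$.*
- **(d)** *$N=2$, $f\le0$ is globally Lipschitz, and $u=o(|x|\log^{1/2}|x|)$.*
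- **(e)** *$N=3$, $f\in C^1$, $u$ is bounded, and $W(t):=\int_t^{\sup u}f\ge0$ on $[0,\sup u]$.*

*Proof.* In case (c), the zero extension of $(u-t_0)^+$ is subharmonic, grows sublinearly, and vanishes on $\{x_N\le0\}$. The Phragmén–Lindelöf theorem gives $u\le t_0$.

So Lemma 2 applies in cases (b)–(e), and integration along vertical lines gives $1+u\le e^{Cx_N}$. In all five cases, then, $\nabla u$ is bounded on strips, and $u_N>0$ by Proposition 3.

It now suffices to prove

$$
E(R):=\int_{\Omega\cap B_R}s^2=o(R^2\log R). \tag{10}
$$

Indeed, multiplying (5) by $s^2(1-\Theta)\eta^2$ and integrating gives

$$
\int_\Omega s^2\eta^2|\nabla\Theta|^2\le4\int_\Omega s^2|\nabla\eta|^2 .
$$

As in [FV], take $\eta=\min\{1,(2-\log|x|/\log R)^+\}$. Summing (10) over dyadic annuli shows that the right side tends to $0$ as $R\to\infty$. So $\Theta$ is a positive constant, and $\nabla\nu=0$ by (5). Then $g$ is affine and bounded from below, hence constant, and $\nu\equiv e_N$.

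*Cases (a)–(d).* Estimate (10) is immediate in case (a), and in case (c) with $N=2$. For the rest, let $M=\sup_{\Omega\cap B_{2R}}u$, and let $\eta$ be a standard cutoff between $B_R$ and $B_{2R}$. The area of $\partial\Omega\cap B_{2R}$ is $O(R^{N-1})$. So testing the equation with $(M-u)\eta^2$ gives

$$
E(R)\le C\big(M^2R^{N-2}+MR^{N-1}+MR^N\sup\nolimits_\Omega f(u)^-\big).
$$

This settles (b) and (c). In case (d), testing with $u\eta^2$ gives $E(R)\le CM^2$, which suffices.

*Case (e).* We follow Ambrosio and Cabré [AmC]. Let

$$
D=\Omega\cap\Big\{|x'|<R,\ x_3<R+\max_{|y'|\le R}g(y')\Big\},\qquad J(t)=\int_{D+te_3}\big(\tfrac12s^2+W(u)\big).
$$

For large $R$ we have $\Omega\cap B_R\subset D\subset B_{CR}$, and $\partial D$ has area $O(R^2)$. Identity (6) holds for the present $W$, and shows that $J'(t)$ is the flux of $u_3\nabla u$ out of $D+te_3$. Since $u_3>0$ and both $u$ and $s$ are bounded, integration in $t$ gives $J(0)\le J(\infty)+CR^2$.

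The limit $\bar u(x')=\lim_{t\to\infty}u(x',t)$ is a bounded solution in $\mathbb R^2$, with $\sup\bar u=\sup u$. Because $u_3>0$, it is stable: $\int f'(\bar u)\phi^2\le\int|\nabla\phi|^2$ for all test functions $\phi$. For $f\in C^1$, every bounded stable solution in the plane is constant, or one-dimensional and strictly monotone [D].

In the constant case, $J(\infty)=0$. Otherwise the first integral of the ODE gives $W(\bar u)=\frac12(\bar u')^2$, so $J(\infty)\le CR^2\int_{\mathbb R}(\bar u')^2\le C'R^2$. As $W(u)\ge0$, we conclude that $E(R)\le2J(0)=O(R^2)$. ∎

## References

- **[AlC]** H. W. Alt, L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981), 105–144.
- **[AmC]** L. Ambrosio, X. Cabré, *Entire solutions of semilinear elliptic equations in $\mathbb R^3$ and a conjecture of De Giorgi*, J. Amer. Math. Soc. 13 (2000), 725–739.
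- **[BCN]** H. Berestycki, L. A. Caffarelli, L. Nirenberg, *Monotonicity for elliptic equations in unbounded Lipschitz domains*, Comm. Pure Appl. Math. 50 (1997), 1089–1111.
- **[BF]** N. Beuvin, A. Farina, *Serrin's overdetermined problems on epigraphs*, arXiv:2502.04812.
- **[BFS]** N. Beuvin, A. Farina, B. Sciunzi, *Monotonicity for solutions to semilinear problems in epigraphs*, J. Math. Pures Appl. 210 (2026), 103868.
- **[BN]** H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.
- **[CMMR]** G. Colombo, M. Magliaro, L. Mari, M. Rigoli, *Bernstein and half-space properties for minimal graphs under Ricci lower bounds*, arXiv:1911.12054.
- **[D]** E. N. Dancer, *Stable and finite Morse index solutions on $\mathbb R^n$ or on bounded domains with small diffusion*, Trans. Amer. Math. Soc. 357 (2005), 1225–1243.
- **[Fe]** G. Ferla, *Some remarks on the Allen–Cahn equation in $\mathbb R^n$*, arXiv:2603.29060.
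- **[FV]** A. Farina, E. Valdinoci, *Flattening results for elliptic PDEs in unbounded domains with applications to overdetermined problems*, Arch. Ration. Mech. Anal. 195 (2010), 1025–1058.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[K]** N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81–89.
- **[L]** S. Lee, *A half-space theorem for the Allen–Cahn equation in all dimensions*, arXiv:2610.15014.
- **[M]** L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985), 679–684.
- **[PRS]** S. Pigola, M. Rigoli, A. G. Setti, *Maximum principles on Riemannian manifolds and applications*, Mem. Amer. Math. Soc. 174 (2005), no. 822.
- **[V]** A. L. Vogel, *Symmetry and regularity for general regions having a solution to certain overdetermined boundary value problems*, Atti Sem. Mat. Fis. Univ. Modena 40 (1992), 443–484.
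- **[WW]** K. Wang, J. Wei, *On Serrin's overdetermined problem and a conjecture of Berestycki, Caffarelli and Nirenberg*, Comm. Partial Differential Equations 44 (2019), 837–858.
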